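\documentclass{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{iThm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\epsilon}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title[\cstar-algebras with quantifier elimination]{An elementary classification of \cstar-algebras with quantifier elimination}
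\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, due to Eagle, Farah, Kirchberg and Vignati and in one case to Eagle, Goldbring and Vignati, that $\bbC$, $\bbC^2$, $M_2(\bbC)$ and $C(2^\bbN)$ are, up to elementary equivalence, the only unital \cstar-algebras with quantifier elimination. A count of words in a free group replaces the use of Kirchberg's embedding theorem and of strong convergence of random matrices. The proof also applies to the language without a unit, where it shows that the complete list is $\bbC$ and $C_0(2^\bbN\setminus\{0\})$.
\end{abstract}

\maketitle

\section*{Introduction}

A \cstar-algebra has quantifier elimination when everything that continuous logic can say about a tuple of its elements is controlled, uniformly, by the norms of $^*$-polynomials in that tuple. This is a severe restriction, and the algebras that satisfy it were studied by Eagle, Farah, Kirchberg and Vignati in \cite{EFKV}. The answer depends on whether the language has a symbol for the unit. Our purpose is to prove the following classification by elementary means.

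\begin{iThm}\label{T.main}
Let $A$ be a nonzero \cstar-algebra.
\begin{enumerate}
\item If $A$ is unital, then it has quantifier elimination in the language of unital \cstar-algebras if and only if it is elementarily equivalent to one of $\bbC$, $\bbC^2$, $M_2(\bbC)$ and $C(2^\bbN)$.
\item $A$ has quantifier elimination in the language without a symbol for the unit if and only if it is elementarily equivalent to $\bbC$ or to $C_0(2^\bbN\setminus\{0\})$.
\end{enumerate}
\end{iThm}

\begin{proof}
The listed algebras have quantifier elimination by Propositions~\ref{P.finite} and~\ref{P.Cantor}. Theorems~\ref{T.noncomm} and~\ref{T.comm} exclude all others.
\end{proof}

This contains \cite[Theorem~1]{EFKV}. The one additional assertion is that no further commutative algebra occurs in (2). This was proposed as likely at the end of \cite[\S2]{EFKV}, and we know of no earlier proof.

In \cite{EFKV} an infinite-dimensional noncommutative algebra with quantifier elimination is first shown to be purely infinite and simple, and then to contain $\cO_2$. The contradiction comes from two embeddings of $\cst_r(\bbF_2)$ into its ultrapower. One is supplied by exactness and Kirchberg's embedding theorem \cite{KP}, the other by the Haagerup--Thorbj\o rnsen theorem \cite{HT}, and they are told apart using the Choi--Effros lifting theorem and Rosenberg's theorem on quasidiagonality. The commutative case is divided between the appendix of \cite{EFKV} and \cite{EGV}. The latter relies on K.~P.~Hart's theorem that all nondegenerate continua have the same universal theory.

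None of these results is needed here. We show that a noncommutative algebra with quantifier elimination, other than $M_2(\bbC)$, has a nonzero stable subalgebra in its ultrapower. Inside such a subalgebra we compare a tuple of matrices with a larger tuple containing it as a direct summand. As summands are added, the norms of polynomials increase and hence converge, while each new summand can be kept far from all completely positive images of the previous ones. An existential formula detects this. In the commutative case a single comparison, of $e^{2\pi ih}$ with $e^{4\pi ih}$, shows that the spectrum is totally disconnected. Beyond basic \cstar-algebra theory and continuous logic, we quote only Arveson's extension theorem and Brouwer's characterization of the Cantor space.

Several ideas are borrowed. The use of scalar projections, and of the orthogonal pair $x^*x$, $xx^*$ for $x^2=0$, comes from \cite{EFKV}. Lemma~\ref{L.matrix} is a finite form of Wassermann's argument that $\cst(\bbF_2)$ is not exact \cite{Was} (see also \cite{Pis}), with a word count in the manner of Kesten \cite{Kes}. The contrast between convergence of norms and separation at the matrix level is familiar from Junge and Pisier \cite{JP}, and Goldbring and Lupini \cite{GL} used the failure of exactness to refute quantifier elimination for the Gurarij operator system. Lemma~\ref{L.circle} is a variant of Hoehn's example showing that continua cannot be amalgamated over the circle \cite[Proposition~3.3]{EGV}. The positive results are those of \cite{EFKV} and, for $C(2^\bbN)$, of Farah and Hart \cite[Theorem~5.26]{EV}. We reprove them along similar lines.

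Section~\ref{S.QE} gives one test for quantifier elimination, which serves for both directions of Theorem~\ref{T.main}, and applies it to the finite-dimensional examples. Sections~\ref{S.noncomm} and~\ref{S.comm} treat noncommutative and commutative algebras, respectively.

All \cstar-algebras are nonzero. We call the two languages \emph{unital} and \emph{nonunital}. A statement that names neither holds for both, the algebra being assumed unital when the language is. A \emph{polynomial} is a complex $^*$-polynomial in noncommuting variables, with no constant term if the language is nonunital. We write $M_k$ for $M_k(\bbC)$, $\cK$ for the compact operators on $\ell^2$, and c.p.c.\ for completely positive and contractive. Tuples carry the maximum norm, and $\cU$ is a nonprincipal ultrafilter on $\bbN$.

\section{Quantifier elimination}\label{S.QE}

Formulas are built from the expressions $\norm{P(\bar x)}$, for polynomials $P$, using continuous functions $\bbR^n\to\bbR$ and the quantifiers $\sup$ and $\inf$ over balls; see \cite{FHS}. A theory has \emph{quantifier elimination} if every formula can be approximated by quantifier-free formulas, uniformly over all tuples of contractions in all of its models. An algebra $A$ has quantifier elimination if its complete theory $\Th(A)$ does. Quantifier-free sentences take the same value in all nonzero algebras, so a theory with quantifier elimination is complete, and Theorem~\ref{T.main} accounts for all such theories.

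We use three basic facts from \cite{BBHU}. Formulas are bounded and uniformly continuous on bounded sets. The ultrapower $A^\cU$ has the same theory as $A$ (\L o\'s's theorem). Some separable subalgebra of $A$ has the same theory as $A$ (the L\"owenheim--Skolem theorem).

\begin{defn}
Two sequences $(\bar a_n)$ and $(\bar b_n)$ of $d$-tuples of contractions in $A$ are \emph{asymptotic} if $\norm{P(\bar a_n)}-\norm{P(\bar b_n)}\to0$ for every polynomial $P$. Two tuples $\bar a$ and $\bar b$ have the same \emph{quantifier-free type} if $\norm{P(\bar a)}=\norm{P(\bar b)}$ for every $P$.
\end{defn}

The following is a sequential version of a standard test.

\begin{prop}\label{P.test}
For a \cstar-algebra $A$ the following are equivalent.
\begin{enumerate}
\item $A$ has quantifier elimination.
\item $\phi(\bar a_n)-\phi(\bar b_n)\to 0$ for every formula $\phi$ and all asymptotic sequences $(\bar a_n)$ and $(\bar b_n)$ in $A$.
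\end{enumerate}
In particular, if $A$ has quantifier elimination, then no formula distinguishes two tuples of contractions with the same quantifier-free type.
\end{prop}

\begin{proof}
The conclusion of (2) holds for quantifier-free formulas by uniform continuity, and it passes to uniform limits. Thus (1) implies (2).

Assume (2) and fix $\phi(\bar x)$. Enumerate the polynomials in $\bar x$ with coefficients in $\mathbb Q(i)$ as $P_1,P_2,\dots$, and let $Z\subseteq\bbR^\bbN$ be the closure of
\[
\{(\phi(\bar a),\norm{P_1(\bar a)},\norm{P_2(\bar a)},\dots):\bar a\text{ is a tuple of contractions in }A\}.
\]
This set is compact and metrizable. Two of its points that differed only in the first coordinate would give asymptotic sequences violating (2). So the remaining coordinates separate the points of $Z$. By the Stone--Weierstrass theorem, for each $\e>0$ there is a quantifier-free $\psi$ such that the sentence $\sup_{\norm{\bar x}\le1}\abs{\phi(\bar x)-\psi(\bar x)}$ has value at most $\e$ in $A$. It has the same value in every model of $\Th(A)$.
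\end{proof}

\begin{cor}\label{C.aut}
Suppose that for all asymptotic sequences $(\bar a_n)$ and $(\bar b_n)$ in $A$ there are automorphisms $\alpha_n$ of $A$ with $\liminf_n\norm{\alpha_n(\bar a_n)-\bar b_n}=0$. Then $A$ has quantifier elimination.
\end{cor}

\begin{proof}
Otherwise, after passing to a subsequence, we have asymptotic sequences with $\inf_n\abs{\phi(\bar a_n)-\phi(\bar b_n)}>0$. This is impossible, as $\phi$ is uniformly continuous and invariant under automorphisms.
\end{proof}

As in \cite{EFKV}, a nonzero projection $p$ is \emph{scalar} if $pAp=\bbC p$.

\begin{lem}\label{L.scalar}
Suppose that $A$ has quantifier elimination, $p\in A$ is a scalar projection, and $q\in A$ is a nonzero projection orthogonal to $p$. Then the language is unital and $p+q=1$.
\end{lem}

\begin{proof}
If not, then $p$ and $p+q$ have the same quantifier-free type. But the formula
\[
\mu(x)=\sup_{\norm y,\norm z\le1}\bigl(\norm{xyx}\norm{xzx}-\norm{xyxzx}\bigr)
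\]
vanishes at $p$, while $y=p$ and $z=q$ show that $\mu(p+q)\ge1$.
\end{proof}

\subsection{The finite-dimensional examples}

\begin{prop}\label{P.finite}
The algebras $\bbC$, $\bbC^2$ and $M_2$ have quantifier elimination in the unital language, and $\bbC$ has it in the nonunital language.
\end{prop}

\begin{proof}
We apply Corollary~\ref{C.aut}. By compactness we may assume that the two sequences converge, to $\bar a$ and $\bar b$. Then $P(\bar a)\mapsto P(\bar b)$ is an isomorphism between two subalgebras, unital if the language is, and it suffices to extend it to an automorphism. This is trivial if the domain is $\{0\}$, $\bbC1$ or the whole algebra. In the only other case the algebra is $M_2$ and the domain is spanned by two orthogonal rank one projections. Their images form another such pair, so the isomorphism is implemented by a unitary.
\end{proof}

\section{Noncommutative \cstar-algebras}\label{S.noncomm}

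For a positive element $h$, let $\cst(h)$ denote the closure of the polynomials in $h$ without constant term. We shall prove that quantifier elimination forces the presence of a subalgebra of the form $\cst(h)\otimes\cK$, except in $M_2$, and then that it is incompatible with such a subalgebra.

\begin{prop}\label{P.stable}
Let $A$ be noncommutative with quantifier elimination. Then either the language is unital and $A\cong M_2$, or $\cst(h)\otimes\cK$ embeds into $A^\cU$ for some positive $h\in A$ of norm one.
\end{prop}

\begin{proof}
Every noncommutative \cstar-algebra contains some $x\ne0$ with $x^2=0$ (\cite[II.6.4.14]{Bla}). Let $x=w\abs x$ be its polar decomposition in a faithful representation, and let $B$ be the hereditary subalgebra $\overline{x^*Ax}$. Then $w^*wb=b$ for all $b\in B$. Moreover $wB\subseteq A$ because $wx^*=\abs{x^*}$, and $Bw=0$ because $xw=0$. Hence for every positive $b\in B$ the element $y=wb^{1/2}$ of $A$ satisfies
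\begin{equation}\label{E.move}
y^*y=b\qquad\text{and}\qquad Byy^*=0.
\end{equation}

Let $C_0(X)$ be a maximal abelian \cstar-subalgebra of $B$. Suppose first that $X$ has an isolated point, with characteristic function $p$. Every self-adjoint element of $pAp=pBp$ commutes with $C_0(X)$ and therefore belongs to $pC_0(X)=\bbC p$. So $p$ is scalar. By \eqref{E.move} it is Murray--von Neumann equivalent to a projection $q$ orthogonal to $p$. By Lemma~\ref{L.scalar} the language is unital and $p+q=1$, whence $A\cong M_2(pAp)\cong M_2$.

Otherwise $X$ is infinite, so $B$ contains pairwise orthogonal positive elements $b_1,b_2,\dots$ of norm one. If the spectrum of $b_j$ is not $[0,1]$, replace $b_j$ by a nonzero projection in $\cst(b_j)$. After passing to a subsequence, all $b_j$ have the same spectrum $S$, equal to $[0,1]$ or to $\{0,1\}$. Put $h=b_1$, and let $y$ be given by \eqref{E.move} for $b=h$.

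Fix $j\ge2$. Each of the pairs $(h,yy^*)$ and $(h,b_j)$ consists of orthogonal positive elements with spectrum $S$ that are annihilated by $b_{j+1}$. Both pairs therefore have joint spectrum $(S\times\{0\})\cup(\{0\}\times S)$, and so they have the same quantifier-free type. The formula
\[
\inf_{\norm z\le1}\bigl(\norm{z^*z-x_1}+\norm{zz^*-x_2}\bigr)
\]
vanishes at the first pair, and hence at the second. A minimizing sequence defines $z_j\in A^\cU$ with $z_j^*z_j=h$ and $z_jz_j^*=b_j$. Let also $z_1=h^{1/2}$.

In the polar decompositions $z_j=w_jh^{1/2}$, the partial isometries $w_j$ have orthogonal ranges, and their common initial projection is the support of $h$. Thus $c\otimes e_{ij}\mapsto w_icw_j^*$ defines an injective $^*$-homomorphism on $\cst(h)\otimes\cK$. Its range lies in $A^\cU$, since $w_ih^rw_j^*=z_ih^{r-1}z_j^*$ for all integers $r\ge1$.
\end{proof}

\subsection{Stable subalgebras and quantifier elimination}

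The obstruction comes from the following fact about matrices.

\begin{lem}\label{L.matrix}
For any contractions $u_1,\dots,u_{64}\in M_k$ there are $l\in\bbN$ and unitaries $v_1,\dots,v_{64}\in M_l$ such that every c.p.c.\ map $\Phi\colon M_k\to M_l$ satisfies
\[
\max_i\norm{\Phi(u_i)-v_i}\ge\tfrac12 .
\]
\end{lem}

\begin{proof}
Choose a finite group $G$ with elements $g_1,\dots,g_{64}$ that satisfy no nontrivial reduced relation of length at most $2k$. (For instance, take the ball of radius $2k$ in the free group $\bbF_{64}$, and extend the partially defined left translation by each generator to a permutation of this ball.) Let $l=\abs G$, and let $v_i$ be the permutation matrix of left multiplication by $g_i$ on $G$. Write $\tau$ for the normalized trace of any matrix algebra and $u^{\mathrm t}$ for the transpose of $u$, and put
\[
T=\sum_i u_i^{\mathrm t}\otimes v_i^*\in M_k\otimes M_l .
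\]

Expand $\tau((T^*T)^k)$ as a sum over the sequences $(i_1,\dots,i_{2k})$. Each term has modulus at most $1$, and it is zero unless the word $g_{i_1}g_{i_2}^{-1}\cdots g_{i_{2k-1}}g_{i_{2k}}^{-1}$ freely reduces to the empty word. Read such a word from left to right, reducing along the way. Exactly $k$ of its letters cause a cancellation, and each of these is determined by the letters before it. There are at most $2^{2k}$ choices for their positions and $64^k$ choices for the other letters. Hence
\begin{equation}\label{E.moment}
\tau((T^*T)^k)\le 2^{2k}\,64^k=16^{2k}.
\end{equation}

Given $\Phi$, let $D=k\sum_{r,s}e_{rs}\otimes\Phi(e_{rs})$. Since $\sum_{r,s}e_{rs}\otimes e_{rs}$ is $k$ times a projection and $\Phi$ is c.p.c., we have $0\le D\le k^2$. So $\omega=\tau(D\,\cdot\,)$ is a positive functional on $M_k\otimes M_l$ with $\omega\le k^2\tau$. Checking on matrix units gives $\omega(u^{\mathrm t}\otimes v)=\tau(\Phi(u)v)$, and in particular $\omega(1)\le1$. The Cauchy--Schwarz inequality, H\"older's inequality and \eqref{E.moment} now yield
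\[
\abs{\omega(T)}^{2k}\le\omega(T^*T)^k\le\omega((T^*T)^k)\le k^2\,16^{2k}\le32^{2k}.
\]
Therefore
\[
32\ge\operatorname{Re}\omega(T)=\sum_i\operatorname{Re}\tau(\Phi(u_i)v_i^*)\ge64\bigl(1-\max_i\norm{\Phi(u_i)-v_i}\bigr).\qedhere
\]
\end{proof}

We shall use Arveson's extension theorem in this form: a c.p.c.\ map from a \cstar-subalgebra of $A$ into $M_l$ extends to a c.p.c.\ map on $A$ (\cite[Theorem~1.6.1 and Proposition~2.2.1]{BO}).

\begin{prop}\label{P.noQE}
If $A$ contains a copy of $\cst(h)\otimes\cK$, where $h$ is positive and of norm one, then $A$ does not have quantifier elimination.
\end{prop}

\begin{proof}
Let $S=\sigma(h)\cup\{0\}$. Identify $\cst(h)\otimes\cK$ with the algebra of continuous functions $S\to\cK$ that vanish at $0$, and view each matrix algebra as an upper left corner of $\cK$. Operations on tuples are performed coordinatewise. For $64$-tuples of contractions $\bar u$ in $M_k$ and $\bar v$ in $M_l$, define a $128$-tuple in $A$ by
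\[
[\bar u,\bar v]=\bigl(h\otimes(\bar u\oplus0_l),\ h\otimes(0_k\oplus\bar v)\bigr).
\]
For a polynomial $P$, the element $P([\bar u,\bar v])$ is the function
\[
t\mapsto P(t\bar u,0)\oplus P(0,t\bar v)\oplus P(0,0)1 .
\]
This holds in the unital language as well, because $\cst(h)\otimes\cK$ has no unit and so, together with $1_A$, generates a copy of its unitization. Consequently
\begin{equation}\label{E.norm}
\norm{P([\bar u,\bar v])}=\max\Bigl\{\max_{t\in S}\norm{P(t\bar u,0)},\ \max_{t\in S}\norm{P(0,t\bar v)}\Bigr\}.
\end{equation}

Start with $\bar u^1=(1,\dots,1)$ in $M_1$. Given $\bar u^n$, let $\bar v^n$ be the tuple provided by Lemma~\ref{L.matrix}, and put $\bar u^{n+1}=\bar u^n\oplus\bar v^n$. Let
\[
\bar a_n=[\bar u^n,\bar u^n]\qquad\text{and}\qquad\bar b_n=[\bar u^n,\bar u^{n+1}].
\]
For each $P$ the numbers $\beta_n=\max_{t\in S}\norm{P(0,t\bar u^n)}$ form a bounded nondecreasing sequence. By \eqref{E.norm},
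\[
0\le\norm{P(\bar b_n)}-\norm{P(\bar a_n)}\le\beta_{n+1}-\beta_n\to0,
\]
so $(\bar a_n)$ and $(\bar b_n)$ are asymptotic. By Proposition~\ref{P.test} it suffices to show that the formula
\[
\theta(\bar x,\bar y)=\inf_{\norm z\le1}\ \max_{i\le64}\norm{zx_iz^*-y_i}
\]
satisfies $\theta(\bar a_n)=0$ and $\theta(\bar b_n)\ge\frac12$ for all $n$.

For the first claim, take $z=h^{1/r}\otimes s$, where $s$ is the permutation matrix that exchanges the two blocks, and let $r\to\infty$.

For the second, let $k$ and $l$ be the sizes of the matrices in $\bar u^n$ and $\bar v^n$, and write $\bar b_n=(\bar x,\bar y)$. Thus
\[
x_i=h\otimes(u^n_i\oplus0_k\oplus0_l)\qquad\text{and}\qquad y_i=h\otimes(0_k\oplus u^n_i\oplus v^n_i).
\]
Evaluation at $t=1$, followed by compression to the third block, is a c.p.c.\ map $\cst(h)\otimes\cK\to M_l$ that sends $y_i$ to $v^n_i$. Extend it to a c.p.c.\ map $E\colon A\to M_l$. For any contraction $z\in A$ the map
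\[
\Phi\colon M_k\to M_l,\qquad\Phi(u)=E\bigl(z\,(h\otimes(u\oplus0_k\oplus0_l))\,z^*\bigr),
\]
is c.p.c. By the choice of $\bar v^n$,
\[
\max_i\norm{zx_iz^*-y_i}\ge\max_i\norm{\Phi(u^n_i)-v^n_i}\ge\tfrac12 .\qedhere
\]
\end{proof}

\begin{thm}\label{T.noncomm}
If a noncommutative \cstar-algebra $A$ has quantifier elimination, then the language is unital and $A\cong M_2$.
\end{thm}

\begin{proof}
The ultrapower $A^\cU$ also has quantifier elimination, so Proposition~\ref{P.noQE} rules out the second alternative of Proposition~\ref{P.stable}.
\end{proof}

\section{Commutative \cstar-algebras}\label{S.comm}

In this section $X$ is a locally compact Hausdorff space, compact if the language is unital.

\begin{lem}\label{L.circle}
If $C_0(X)$ has quantifier elimination, then $X$ is totally disconnected.
\end{lem}

\begin{proof}
Suppose that a connected set $Y\subseteq X$ contains distinct points $s_0$ and $s_1$. Choose $h\in C_0(X)$ with $0\le h\le1$, $h(s_0)=0$ and $h(s_1)=1$, so that $h(Y)=[0,1]$. Let $c(t)=(e^{2\pi it}-1)/2$. The contractions $a=c(h)$ and $b=c(2h)$ belong to $C_0(X)$ and have the same range, a circle through $0$. Hence they have the same quantifier-free type.

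Fix a polynomial $Q$ with $Q(0)=0$ and $\abs{Q-c}\le\frac14$ on $[0,1]$, and consider
\[
\psi(x)=\inf_{\norm y\le1}\norm{x-Q(y^*y)}.
\]
Taking $y=h^{1/2}$ gives $\psi(a)\le\frac14$. On the other hand, for any contraction $y$ the function $2h-y^*y$ is at most $0$ at $s_0$ and at least $1$ at $s_1$. It therefore equals $\frac12$ at some point of $Y$, and at that point $\abs{b-c(y^*y)}=1$. So $\psi(b)\ge\frac34$, contradicting Proposition~\ref{P.test}.
\end{proof}

Brouwer's theorem states that every nonempty compact metrizable totally disconnected space without isolated points is homeomorphic to $2^\bbN$ (\cite[Theorem~7.4]{Kec}). Since $2^\bbN$ is a topological group, the homeomorphism can be chosen to send any given point to the zero sequence $0$.

\begin{thm}\label{T.comm}
Let $A$ be commutative with quantifier elimination. In the unital language, $A$ is elementarily equivalent to $\bbC$, $\bbC^2$ or $C(2^\bbN)$. In the nonunital language, it is elementarily equivalent to $\bbC$ or $C_0(2^\bbN\setminus\{0\})$.
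\end{thm}

\begin{proof}
We may assume that $A$ is separable, so $A=C_0(X)$ with $X$ second countable. By Lemma~\ref{L.circle} and local compactness, the compact open sets form a base for $X$.

Suppose that $X$ has an isolated point $s$. Its characteristic function is a scalar projection. If $X\ne\{s\}$, then Lemma~\ref{L.scalar} shows that the language is unital and that every nonempty compact open subset of $X\setminus\{s\}$ is all of $X\setminus\{s\}$. In that case $X$ has exactly two points.

Now suppose that $X$ has no isolated points. In the unital language, $X\cong2^\bbN$ by Brouwer's theorem. In the nonunital language $X$ is not compact. Indeed, otherwise $1$ and a projection different from $0$ and $1$ would have the same quantifier-free type, although the formula $\sup_{\norm y\le1}\norm{xy-y}$ distinguishes them. Brouwer's theorem then applies to the one-point compactification of $X$ and gives $X\cong2^\bbN\setminus\{0\}$.
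\end{proof}

It remains to verify the two infinite-dimensional examples.

\begin{prop}\label{P.Cantor}
The algebra $C(2^\bbN)$ has quantifier elimination in the unital language, and $C_0(2^\bbN\setminus\{0\})$ has it in the nonunital language.
\end{prop}

\begin{proof}
View a $d$-tuple as a continuous map $2^\bbN\to\bbC^d$, which in the nonunital case sends $0$ to $0$. Then $\norm{P(\bar a)}$ is the maximum of $\abs P$ on the range of $\bar a$.

Let $(\bar a_n)$ and $(\bar b_n)$ be asymptotic. After passing to a subsequence, their ranges converge in the Hausdorff metric to compact sets $F$ and $F'$, both containing $0$ in the nonunital case. We have $\max_F\abs P=\max_{F'}\abs P$ for every $P$, so $F=F'$ by the Stone--Weierstrass theorem. By Corollary~\ref{C.aut} it now suffices to prove the following. If the ranges of $\bar a$ and $\bar b$ are at Hausdorff distance less than $\e$, then $\norm{\bar a\circ\eta-\bar b}\le3\e$ for some homeomorphism $\eta$ of $2^\bbN$, which fixes $0$ in the nonunital case.

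Take finite partitions $(U_i)$ and $(V_j)$ of $2^\bbN$ into nonempty clopen sets such that all $\bar a(U_i)$ and $\bar b(V_j)$ have diameter less than $\e$. Let $R$ be the set of pairs $(i,j)$ for which some point of $\bar a(U_i)$ is within $\e$ of some point of $\bar b(V_j)$. Every $i$ and every $j$ occurs in a pair from $R$. We can therefore partition each $U_i$ into nonempty clopen sets $U_{ij}$, and each $V_j$ into nonempty clopen sets $V_{ij}$, indexed by $(i,j)\in R$. All these sets are homeomorphic to $2^\bbN$. Let $\eta$ map each $V_{ij}$ homeomorphically onto $U_{ij}$; then $\norm{\bar a\circ\eta-\bar b}\le3\e$.

In the nonunital case, the pair $(i,j)$ with $0\in U_i\cap V_j$ belongs to $R$, because $\bar a(0)=\bar b(0)=0$. We label the pieces so that $0\in U_{ij}\cap V_{ij}$, and choose $\eta$ with $\eta(0)=0$.
\end{proof}

\begin{thebibliography}{BBHU08}

\bibitem[BBHU08]{BBHU}
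I.~Ben~Yaacov, A.~Berenstein, C.~W. Henson, and A.~Usvyatsov, \emph{Model theory for metric structures}, Model theory with applications to algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~350, Cambridge Univ. Press, 2008, pp.~315--427.

\bibitem[Bla06]{Bla}
B.~Blackadar, \emph{Operator algebras}, Encyclopaedia of Mathematical Sciences, vol.~122, Springer, 2006.

\bibitem[BO08]{BO}
N.~P. Brown and N.~Ozawa, \emph{\cstar-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol.~88, Amer. Math. Soc., 2008.

\bibitem[EFKV17]{EFKV}
C.~J. Eagle, I.~Farah, E.~Kirchberg, and A.~Vignati, \emph{Quantifier elimination in \cstar-algebras}, Int. Math. Res. Not. (2017), arXiv:1502.00573.

\bibitem[EGV16]{EGV}
C.~J. Eagle, I.~Goldbring, and A.~Vignati, \emph{The pseudoarc is a co-existentially closed continuum}, Topology Appl. \textbf{207} (2016), arXiv:1503.03443.

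\bibitem[EV15]{EV}
C.~J. Eagle and A.~Vignati, \emph{Saturation and elementary equivalence of \cstar-algebras}, J. Funct. Anal. \textbf{269} (2015), arXiv:1406.4875.

\bibitem[FHS14]{FHS}
I.~Farah, B.~Hart, and D.~Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014), 477--505.

\bibitem[GL18]{GL}
I.~Goldbring and M.~Lupini, \emph{Model-theoretic aspects of the Gurarij operator system}, Israel J. Math. \textbf{226} (2018), arXiv:1501.04332.

\bibitem[HT05]{HT}
U.~Haagerup and S.~Thorbj\o rnsen, \emph{A new application of random matrices: $\operatorname{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. (2) \textbf{162} (2005), 711--775.

\bibitem[JP95]{JP}
M.~Junge and G.~Pisier, \emph{Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$}, Geom. Funct. Anal. \textbf{5} (1995), 329--363.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

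\bibitem[Kes59]{Kes}
H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem[KP00]{KP}
E.~Kirchberg and N.~C. Phillips, \emph{Embedding of exact \cstar-algebras in the Cuntz algebra $\cO_2$}, J. Reine Angew. Math. \textbf{525} (2000), 17--53.

\bibitem[Pis95]{Pis}
G.~Pisier, \emph{Exact operator spaces}, Ast\'erisque \textbf{232} (1995), 159--186.

\bibitem[Was76]{Was}
S.~Wassermann, \emph{On tensor products of certain group \cstar-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\end{thebibliography}

\end{document}
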